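\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\theoremstyle{definition}
\newtheorem*{ques}{Question}
\newtheorem*{conj}{Eccles' Conjecture}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rems_un}{Remarks}
\newtheorem*{out}{Outline}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hur}{hur}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathcal A}
\newcommand{\sto}{\rightsquigarrow}

\begin{document}

\title[The quadratic construction and spherical classes]{The quadratic construction and spherical classes.\\ Eccles' conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

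\begin{abstract}
Let $X$ be a connected finite complex. Eccles conjectured that a stable homotopy class of $X$ with nonzero Hurewicz image in $H_*(QX;\F)$ is detected either by homology or by a primary operation.

We disprove this conjecture, with counterexamples of dimensions $8$ and $10$ in the stable homotopy of a skeleton of $BSO(3)$. One tool is the quadratic refinement of the cup product supplied by the stable Hopf invariant, which Klein and Richter used to recognize Poincar\'e duality.

We also show that the third Lannes--Zarati homomorphism of the free unstable module $F(1)$ is nonzero in a positive stem. This disproves the generalized algebraic conjecture on spherical classes of H\uhorn ng and Tu\'{\^a}n.
\end{abstract}

\providecommand{\uhorn}{u}
\maketitle

\section{Introduction}
A stable map $\alpha\colon S^n\sto X$ has an adjoint $\hat\alpha\colon S^n\to QX=\Omega^\infty\Sigma^\infty X$, and hence a \emph{Hurewicz image}
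\[
\hur(\alpha):=\hat\alpha_*[S^n]\in H_n(QX;\F).
\]
The classes so obtained are the \emph{spherical classes} of $QX$. For $X=S^0$, Curtis' conjecture is the assertion that in positive degrees they come only from the elements of Hopf invariant one and of Kervaire invariant one (\cite{Curtis}, \cite{Wellington}). We are concerned with the corresponding problem for connected spaces.

\begin{ques}
Let $X$ be a connected based complex. Which stable maps $\alpha\colon S^n\sto X$ have $\hur(\alpha)\ne0$?
\end{ques}

There are two evident sources of such maps. The first consists of those which are \emph{detected by homology}, meaning that $\alpha_*[S^n]\neq0$ in $H_n(X;\F)$. The second is typified by the Hopf maps, whose mapping cones support a Steenrod square which would vanish in a space. In general, one says that a map $\alpha$ not detected by homology is \emph{detected by a primary operation} if the cohomology of its mapping cone is a nonsplit extension of modules over the Steenrod algebra. Eccles proposed that there is nothing further (see \cite{Zare}, where the conjecture is recorded and studied).

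\begin{conj}
Let $X$ be a connected complex with finitely generated homology and let $n>0$. If $\alpha\in\pi_n^s(X)$ has $\hur(\alpha)\neq0$, then $\alpha$ is detected by homology or by a primary operation.
\end{conj}

Equivalently, $\hur$ should vanish on classes of Adams filtration at least two. Our main theorem says that it does not.

\begin{bigthm}\label{main}
Let $X$ be a complex of finite type admitting a $10$-connected map to $BSO(3)$, and let $x\in H_2(X;\F)$ be the nonzero class. Then there are classes
\[
\alpha_8\in\pi_8^s(X)\qquad\text{and}\qquad\alpha_{10}\in\pi_{10}^s(X)
\]
of Adams filtration at least two such that
\[
\hur(\alpha_8)\neq0\qquad\text{and}\qquad\hur(\alpha_{10})=(Q^3x)^2\neq0 .
\]
In particular, Eccles' conjecture is false.
\end{bigthm}

\begin{rems_un}
(1). One may take for $X$ the space $BSO(3)$ itself, its $10$-skeleton, or a closed manifold such as the Grassmannian of oriented $3$-planes in $\mathbb R^{13}$.
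\smallskip

\noindent(2). If a map $g\colon X\to Y$ has $g_*x\ne0$, then $g\circ\alpha_{10}$ again has filtration at least two and nonzero Hurewicz image. So the conclusion of the conjecture also fails for $BSO(m)$ with $m\geq3$, and for $K(\Z/2,2)$.
\smallskip

\noindent(3). The class $\alpha_8$ is represented by a closed framed $8$-manifold $M$ carrying an oriented $3$-plane bundle with $p_1^2[M]\equiv4$ modulo $8$.
\smallskip

\noindent(4). We obtain counterexamples in these two dimensions only, and our spaces are not suspensions. Nothing here bears on Eccles' conjecture for spheres, or on Curtis' conjecture.
\end{rems_un}

One ingredient comes from the work of Klein and Richter on spines of Poincar\'e complexes \cite{KR}. Let
\[
D_2X:=(E\Z_2)_+\wedge_{\Z_2}(X\wedge X)
\]
denote the quadratic construction. When the top cell of a complex splits off stably, its diagonal is the transfer of a stable map into the quadratic construction, namely the stable Hopf invariant of the splitting. Klein and Richter use this to test for Poincar\'e duality, and they produce the splittings they need by attaching top cells along Whitehead products.

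We apply the first of these ideas to an arbitrary stable class. The transfer halves a cup square, and when the class being squared is itself a square modulo $2$, the result can be halved a second time.

\begin{bigthm}\label{divisibility}
Let $X$ be a connected complex and let $r\geq1$. Suppose that the mod $2$ reduction of $p\in H^{2r}(X;\Z)$ is a cup square. If $\alpha\in\pi_{4r}^s(X)$ has $\hur(\alpha)=0$, then
\[
\langle p^2,\alpha\rangle\equiv0\pmod 8 .
\]
\end{bigthm}

An Adams filtration of two forces divisibility only by $4$, and the counterexample $\alpha_8$ lives in this gap. For $\alpha_{10}$ we use the following.

\begin{bigthm}\label{square}
Let $X$ be a connected complex, and suppose $\beta\in\pi_5^s(X)$ satisfies $\beta\circ\nu=0$. Then every element $\alpha$ of the Toda bracket $\langle\beta,\nu,\eta\rangle\subset\pi_{10}^s(X)$ has
\[
\hur(\alpha)=\hur(\beta)^2 .
\]
\end{bigthm}

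One short computation in the stable homotopy of $BSO(3)$ supplies the input for both theorems.

\subsection*{The relationship with the Lannes--Zarati homomorphism}
For an unstable module $M$ over the Steenrod algebra $\A$, Lannes and Zarati \cite{LZ} defined homomorphisms
\[
\varphi_s^M\colon\Ext_{\A}^{s,s+n}(M,\F)\to(\F\otimes_{\A}R_sM)_n^*,
\]
where $R_s$ is the Singer functor. When $M=\tilde H^*(X)$ they describe an associated graded of $\hur$; see also \cite{Kuhn}.

The \emph{generalized algebraic conjecture on spherical classes} of Hung and Tuan \cite{HT} states that $\varphi_s^M$ vanishes in positive stems for every $s>2$ and every unstable $M$. They verified it for $M=\tilde H^*(\mathbb RP^\infty)$ and $s=3,4$. Hung and Powell \cite{HP} proved, for all $M$ and all $s>2$, that it holds on the image of Singer's transfer.

The class $\alpha_8$ sits at the foot of an $h_0$-tower detected by a fourth power. One can look in the same way for a tower which is detected by an eighth power and begins in filtration three. There is one for the module $F(1)\subset H^*(\mathbb RP^\infty)$ spanned by $t,t^2,t^4,t^8,\dots$.

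\begin{bigthm}\label{algebraic}
The homomorphism $\varphi_3^{F(1)}$ is nonzero in stem $8$. Hence the generalized algebraic conjecture on spherical classes is false.
\end{bigthm}

The module $F(1)$ is not the cohomology of a space. Theorem \ref{algebraic} therefore leaves untouched the topological conjecture of \cite{HT}, that $\hur$ vanishes in Adams filtration greater than two. We know of no earlier counterexample to either of the two conjectures disproved here.

\begin{out}
Section 2 collects the facts about Hopf invariants used to show that a Hurewicz image is nonzero. Section 3 contains the computation for $BSO(3)$. In Section 4 we discuss the Whitehead square and prove Theorem \ref{square}. Theorems \ref{divisibility} and \ref{main} are proved in Section 5, and Theorem \ref{algebraic} in Section 6. The appendix verifies three identities in the lambda algebra.

Spaces are based and have the homotopy type of CW complexes, and $A\sto B$ denotes a stable map. Homology and cohomology are reduced, with coefficients in $\F$ unless others are shown. Stable homotopy groups are localized at $2$. Every class has an odd multiple represented by an actual stable map, and we pass to such a multiple without comment. For $q\in H^n(X;\Z)$ and $\alpha\in\pi_n^s(X)$, the symbol $\langle q,\alpha\rangle$ means the value of $q$ on $\alpha_*[S^n]$.

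We use the standard description of $H_*(QX)$ for connected $X$: with a unit adjoined, it is the polynomial algebra on the classes $Q^Iy$, where $y$ runs through a basis of $H_*(X)$ and $I$ through the admissible sequences, possibly empty, of excess greater than $|y|$ \cite{CLM}.
\end{out}

\section{A criterion for a nonzero Hurewicz image}

Let $\epsilon\colon QY\sto Y$ be the stable map adjoint to the identity of $QY$. Every stable map $c\colon S^n\sto Y$ factors as $\epsilon\circ\hat c$. In particular, if $\hur(c)=0$ then $c$ is zero in homology.

Our first lemma is a form of the classical link between Hopf invariants and functional Steenrod squares (cf.\ \cite{BS}, \cite{Eccles}).

\begin{lem}\label{functional}
Let $Y$ be a space, let $d\geq1$, and let $c\colon S^{2d}\sto Y$ have mapping cone $C$. If $\Sq^{d+1}z\neq0$ for some $z\in H^d(C)$, then $\hur(c)\neq0$.
\end{lem}

\begin{proof}
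Since $Y$ is a space, $\Sq^{d+1}z$ restricts to zero on $Y$. Being nonzero, it is the image of the generator of $H^{2d+1}(S^{2d+1})$ under the collapse map $C\to S^{2d+1}$.

Form the space $Z=QY\cup_{\hat c}D^{2d+1}$. The map $\epsilon$ extends to a stable map $e\colon Z\sto C$ compatible with the two collapse maps to $S^{2d+1}$. As $Z$ is a space and $z$ has degree $d$,
\[
e^*\Sq^{d+1}z=\Sq^{d+1}e^*z=0 .
\]
Thus $H^{2d+1}(S^{2d+1})\to H^{2d+1}(Z)$ is zero. By exactness, $\hat c^{\,*}\colon H^{2d}(QY)\to H^{2d}(S^{2d})$ is onto.
\end{proof}

A stable map $f\colon A\sto B$, with $A$ a finite complex, has a \emph{stable Hopf invariant} $h(f)\colon A\sto D_2B$. We need three of its properties (\cite{Crabb}, \cite[\S7]{KR}). First, $h(f)=0$ if $f$ is a map of spaces. Second, if $\tr\colon D_2B\sto B\wedge B$ is the transfer and $\Delta$ denotes the reduced diagonal, then
\begin{equation}\label{transfer}
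\tr\circ h(f)=(f\wedge f)\circ\Delta_A-\Delta_B\circ f .
\end{equation}
Third, there is the composition formula
\begin{equation}\label{composition}
h(g\circ f)=D_2(g)\circ h(f)+h(g)\circ f .
\end{equation}

\begin{lem}\label{hopf}
If $\alpha\colon S^n\sto X$ has $\hur(\alpha)=0$, then $\hur(h(\alpha))=0$.
\end{lem}

\begin{proof}
Homology has compact supports. So $\hat\alpha$ factors, up to homotopy, as
\[
S^n\xrightarrow{\ i\ }A\to QX,
\]
where $A$ is a finite complex and $i$ is a map of spaces which is zero in homology. Let $g\colon A\sto X$ be adjoint to the second map, so that $\alpha=g\circ i$. Since $h(i)=0$, formula \eqref{composition} gives $h(\alpha)=h(g)\circ i$. The adjoint of $h(\alpha)$ is therefore a composite $S^n\xrightarrow{i}A\to QD_2X$, and this is zero in homology.
\end{proof}

Let $y\in H^m(X;R)$, where either $R=\F$, or $R=\Z$ and $m$ is even. Steenrod's external square is a class
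\[
P(y)\in H^{2m}(D_2X;R)
\]
which restricts to $y\wedge y$ along the projection $\pi\colon X\wedge X\to D_2X$. It commutes with reduction modulo $2$, and on mod $2$ classes it satisfies $P(y^2)=P(y)^2$ \cite[Ch.~VII]{SE}.

\begin{lem}\label{halving}
Let $p\in H^{2r}(X;\Z)$ with $r\geq1$, and let $\alpha\colon S^{4r}\sto X$. Then
\[
\langle p^2,\alpha\rangle=-2\,\langle P(p),h(\alpha)\rangle .
\]
\end{lem}

\begin{proof}
The reduced diagonal of $S^{4r}$ is null homotopic, so \eqref{transfer} reads $\Delta_X\circ\alpha=-\tr\circ h(\alpha)$. Evaluate $p\wedge p$ on both sides. On the left we have $\Delta_X^*(p\wedge p)=p^2$. On the right we have $\tr^*(p\wedge p)=\tr^*\pi^*P(p)=2P(p)$.
\end{proof}

\section{The eighth stable homotopy group of $BSO(3)$}

In this section $X$ is as in Theorem \ref{main}. Through degree $9$ its cohomology agrees with that of $BSO(3)$, which is the polynomial algebra on $a=w_2$ and $b=w_3$. The total squares are given by the Wu formulas
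\[
\Sq\,a=a+b+a^2,\qquad\Sq\,b=b+ab+b^2 .
\]
The Pontryagin class $p_1\in H^4(X;\Z)$ reduces to $a^2$. We regard $p_1^2$ as a map $\Sigma^\infty X\to\Sigma^8H\Z$, and we abbreviate $\Ext_{\A}^{s,t}(H^*X,\F)$ to $\Ext^{s,t}(X)$.

\begin{prop}\label{ext}
\begin{enumerate}
\item Through degree $9$, the $\A$-module $H^*(X)$ is generated by $a$ and $a^3$.
\item $\Ext^{s,s+7}(X)=0$ for $s\geq2$.
\item For $s\geq2$, the map $p_1^2$ induces an isomorphism
\[
\Ext^{s,s+8}(X)\xrightarrow{\ \cong\ }\Ext^{s,s+8}(\Sigma^8H\Z)=\F .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We write down the relevant part of a minimal free resolution $P_\bullet\to H^*(X)$. By minimality, the kernel of each map in the resolution in degree $t$ involves only generators of degree less than $t$.

\smallskip
\noindent\emph{Step 0.} Take generators $u\mapsto a$ and $v\mapsto a^3$ of $P_0$. The Cartan formula gives the following table. The middle column lists those basis elements of $\A u\oplus\A v$ whose images are nonzero, and the last column lists the rest.
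\[
\begin{array}{c|l|l}
\text{degree}&\text{nonzero images}&\text{sent to zero}\\ \hline
2&u\mapsto a&\\
3&\Sq^1u\mapsto b&\\
4&\Sq^2u\mapsto a^2&\\
5&\Sq^2\Sq^1u\mapsto ab&\Sq^3u\\
6&\Sq^3\Sq^1u\mapsto b^2,\quad v\mapsto a^3&\Sq^4u\\
7&\Sq^1v\mapsto a^2b&\Sq^5u,\ \Sq^4\Sq^1u\\
8&\Sq^4\Sq^2u\mapsto a^4,\quad\Sq^2v\mapsto a^4+ab^2&\Sq^6u,\ \Sq^5\Sq^1u\\
9&\Sq^3v\mapsto b^3,\quad\Sq^2\Sq^1v\mapsto b^3+a^3b,&\Sq^7u,\ \Sq^6\Sq^1u,\\
&\Sq^4\Sq^2\Sq^1u\mapsto b^3+a^3b&\Sq^5\Sq^2u
\end{array}
\]
The images span $H^*(X)$ through degree $9$, which proves (1). In this range the kernel has a basis consisting of the last column together with $\Sq^4\Sq^2\Sq^1u+\Sq^2\Sq^1v$.

\smallskip
\noindent\emph{Step 1.} Take generators $r_5,r_6,r_9$ of $P_1$ with
\[
dr_5=\Sq^3u,\qquad dr_6=\Sq^4u,\qquad dr_9=\Sq^4\Sq^2\Sq^1u+\Sq^2\Sq^1v .
\]
Since $\Sq^1\Sq^3=0$, the submodule $\A\Sq^1r_5$ maps to zero. Through degree $10$, the remaining basis elements map as follows, by the Adem relations.
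\[
\begin{array}{c|l}
7&\Sq^2r_5\mapsto(\Sq^5+\Sq^4\Sq^1)u,\qquad\Sq^1r_6\mapsto\Sq^5u\\[2pt]
8&\Sq^3r_5\mapsto\Sq^5\Sq^1u,\qquad\Sq^2r_6\mapsto(\Sq^6+\Sq^5\Sq^1)u\\[2pt]
9&\Sq^4r_5\mapsto\Sq^5\Sq^2u,\qquad\Sq^3r_6\mapsto\Sq^7u,\qquad\Sq^2\Sq^1r_6\mapsto\Sq^6\Sq^1u\\[2pt]
10&\Sq^5r_5\mapsto0,\qquad\Sq^4r_6\mapsto(\Sq^7\Sq^1+\Sq^6\Sq^2)u,\\
&\Sq^3\Sq^1r_6\mapsto\Sq^7\Sq^1u,\qquad\Sq^1r_9\mapsto\Sq^5\Sq^2\Sq^1u+\Sq^3\Sq^1v
\end{array}
\]
These images, together with those of $r_5,r_6,r_9$, span the kernel found in Step 0. So $P_1$ has no other generators of degree at most $9$. The nonzero images are linearly independent. Hence, through degree $10$, the kernel of $P_1\to P_0$ is spanned by $\A\Sq^1r_5$ and $\Sq^5r_5$.

\smallskip
\noindent\emph{Step 2.} It follows that $P_2$ has exactly two generators of degree at most $10$. They are $g_2$ in degree $6$ and $g_2'$ in degree $10$, with
\[
dg_2=\Sq^1r_5,\qquad dg_2'=\Sq^5r_5 .
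\]
The left annihilator of $\Sq^1$ in $\A$ is $\A\Sq^1$, and $\Sq^1\Sq^5=0$. Therefore, through degree $11$, the kernel of $P_2\to P_1$ is spanned by $\A\Sq^1g_2$ and $\Sq^1g_2'$.

By induction, for $s\geq3$ the only generators of $P_s$ of degree at most $s+8$ are $g_s$ in degree $s+4$ and $g_s'$ in degree $s+8$, with
\[
dg_s=\Sq^1g_{s-1},\qquad dg_s'=\Sq^1g_{s-1}' .
\]
This proves (2), and it shows that $\Ext^{s,s+8}(X)=\F$ for $s\geq2$, dual to $g_s'$.

\smallskip
\noindent\emph{Step 3.} The module $H^*(\Sigma^8H\Z)=\Sigma^8\A/\A\Sq^1$ has a minimal resolution with one generator $e_s$ of degree $s+8$ for each $s\geq0$, where $de_s=\Sq^1e_{s-1}$. The map induced by $p_1^2$ sends the bottom class to $a^4$. It is covered by the chain map
\[
e_0\mapsto\Sq^4\Sq^2u,\qquad e_1\mapsto\Sq^4r_5,\qquad e_s\mapsto g_s'\quad(s\geq2).
\]
Indeed, $d(\Sq^4r_5)=\Sq^1\Sq^4\Sq^2u$ and $dg_2'=\Sq^1\Sq^4r_5$. This proves (3).
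\end{proof}

Let $F^s\pi_n^s(X)$ denote the subgroup of elements of Adams filtration at least $s$.

\begin{cor}\label{tower}
The homomorphism $\alpha\mapsto\langle p_1^2,\alpha\rangle$ restricts to an isomorphism
\[
F^2\pi_8^s(X)\xrightarrow{\ \cong\ }4\Z_{(2)} .
\]
\end{cor}

\begin{proof}
Consider the groups $\Ext^{s,s+8}(X)$, $s\geq2$, in the Adams spectral sequence of $X$. By \ref{ext}(2) they consist of permanent cycles. By \ref{ext}(3) they inject into the spectral sequence of $\Sigma^8H\Z$, which has no differentials, so they contain no nonzero boundaries.

The map
\[
F^2\pi_8^s(X)\to F^2\pi_8(\Sigma^8H\Z)=4\Z_{(2)}
\]
is thus an isomorphism on associated graded groups. As $X$ is of finite type, the Adams filtration of $\pi_8^s(X)$ has zero intersection, so the map is injective. Its image contains an element of filtration exactly two, and any such element generates $4\Z_{(2)}$.
\end{proof}

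\section{A Whitehead square}

Let $W=S^5\cup_\nu D^9$ be the suspension of the quaternionic projective plane, and let $\iota\in H_5(W)$ be the bottom class. Since $\nu\circ\eta=0$ stably, there are stable maps
\[
\gamma\colon S^{10}\sto W
\]
whose composite with the collapse $W\to S^9$ is $\eta$. We call these the \emph{coextensions} of $\eta$.

\begin{lem}\label{coextension}
Every coextension $\gamma$ of $\eta$ has $\hur(\gamma)=\iota^2$.
\end{lem}

\begin{proof}
The mapping cone of $\gamma$ has cells in dimensions $5$, $9$ and $11$. If $z$ is its cohomology class of degree $5$, then $\Sq^2\Sq^4z\neq0$ and $\Sq^1z=0$. The relation $\Sq^2\Sq^4=\Sq^6+\Sq^5\Sq^1$ gives $\Sq^6z\neq0$. By Lemma \ref{functional}, $\hur(\gamma)\neq0$. The only nonzero element of $H_{10}(QW)$ is $\iota^2$.
\end{proof}

\begin{rem}
Here is a description of $\gamma$ resembling the construction of \cite{KR}. The Whitehead square on $S^5$ equals $\nu\circ\eta$ \cite[Ch.~V]{Toda}. So the complex obtained by attaching a $10$-cell along the Whitehead square maps to $W$, by a map which is $\eta$ on top cells. That $10$-cell splits off after one suspension, and the splitting followed by the map to $W$ is a coextension of $\eta$.
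\end{rem}

\begin{proof}[Proof of Theorem \ref{square}]
An element of $\langle\beta,\nu,\eta\rangle$ is, up to sign, a composite $\alpha=f\circ\gamma$, where $f\colon W\sto X$ extends $\beta$ and $\gamma$ is a coextension of $\eta$. The stable map $f$ induces an infinite loop map $\bar f\colon QW\to QX$, and $\hat\alpha=\bar f\circ\hat\gamma$. Since $\bar f_*$ preserves Pontryagin products and $\bar f_*\iota=\hur(\beta)$, Lemma \ref{coextension} gives
\[
\hur(\alpha)=\bar f_*(\iota^2)=\hur(\beta)^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{divisibility} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{divisibility}]
Let $p$ reduce to $y^2$, where $y\in H^r(X)$. Put
\[
c=h(\alpha)\colon S^{4r}\sto D_2X,\qquad m=\langle P(p),c\rangle .
\]
By Lemma \ref{halving}, it is enough to show that $4$ divides $m$. By Lemma \ref{hopf}, $\hur(c)=0$. So $c$ is zero in mod $2$ homology, and $m$ is even.

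Suppose that $m\equiv2$ modulo $4$. Let $C$ be the mapping cone of $c$, and let $e$ be the cellular cochain dual to its new cell, which has dimension $4r+1$. Since $c$ is zero in mod $2$ homology, $e$ represents a nonzero class in $H^{4r+1}(C)$.

The class $P(y)\in H^{2r}(D_2X)$ extends to a class $z\in H^{2r}(C)$. Its square $\Sq^{2r}z$ restricts on $D_2X$ to
\[
P(y)^2=P(y^2),
\]
which is the reduction of $P(p)$. Choose an integral cellular cocycle $\xi$ on $D_2X$ representing $P(p)$. Regarded as a cochain on $C$, it has coboundary $\pm me$. Its reduction is therefore a mod $2$ cocycle on $C$. This cocycle represents $\Sq^{2r}z$, because $H^{4r}(C)\to H^{4r}(D_2X)$ is injective. Computing the Bockstein, we find
\[
\Sq^{2r+1}z=\Sq^1\Sq^{2r}z=\tfrac m2\,[e]\neq0 .
\]
Lemma \ref{functional}, applied to the space $D_2X$ with $d=2r$, now says that $\hur(c)\neq0$. This is a contradiction.
\end{proof}

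\begin{proof}[Proof of Theorem \ref{main}]
\emph{The class $\alpha_8$.} By Corollary \ref{tower}, there is a class $\alpha_8\in F^2\pi_8^s(X)$ with $\langle p_1^2,\alpha_8\rangle\equiv4$ modulo $8$. Since $p_1$ reduces to $w_2^2$, Theorem \ref{divisibility} with $r=2$ shows that $\hur(\alpha_8)\neq0$.

\smallskip
\noindent\emph{The class $\alpha_{10}$.} Let $j\colon S^2\to X$ represent $x$, and put $\beta=j\circ\nu\in\pi_5^s(X)$. The element $\beta\circ\nu=j\circ\nu^2$ has finite order and lies in $F^2\pi_8^s(X)$. That group is torsion free by Corollary \ref{tower}, so $\beta\circ\nu=0$. Choose an extension $f\colon W\sto X$ of $\beta$ and a coextension $\gamma$ of $\eta$, and set
\[
\alpha_{10}=f\circ\gamma .
\]

The map $\gamma$ is zero in cohomology, since $H^{10}(W)=0$. So is $f$. Indeed, by \ref{ext}(1), $H^*(X)$ is generated through degree $9$ by classes of degrees $2$ and $6$, while the cohomology of $W$ lies in degrees $5$ and $9$. Being a composite of two maps which are zero in cohomology, $\alpha_{10}$ has Adams filtration at least two.

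It remains to identify $\hur(\beta)$. By Lemma \ref{functional}, the stable map $\nu\colon S^6\sto S^3$ has nonzero Hurewicz image in $H_6(QS^3)$. That class is the homology suspension of the Hurewicz image of $\nu\colon S^5\sto S^2$. The latter is thus the unique nonzero element $Q^3[S^2]$ of $H_5(QS^2)$. By naturality, $\hur(\beta)=Q^3x$, and Theorem \ref{square} gives
\[
\hur(\alpha_{10})=(Q^3x)^2 .
\]
This is nonzero, because $Q^3x$ is one of the polynomial generators of $H_*(QX)$.
\end{proof}

\section{Proof of Theorem \ref{algebraic}}

Let $\Lambda$ be the lambda algebra \cite{6A}. It is generated by elements $\lambda_i$, $i\geq0$, with relations and differential
\begin{align*}
\lambda_i\lambda_{2i+1+n}&=\sum_{j\geq0}\binom{n-j-1}{j}\lambda_{i+n-j}\lambda_{2i+1+j}\qquad(n\geq0),\\
d\lambda_n&=\sum_{j\geq1}\binom{n-j}{j}\lambda_{n-j}\lambda_{j-1},
\end{align*}
where a binomial coefficient with negative top entry is read as zero.

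Let $M$ be an unstable module of finite type. Its dual $M_*$ is a right $\A$-module, and $\Ext_{\A}(M,\F)$ is the homology of $M_*\otimes\Lambda$ with respect to
\[
d(e\otimes\lambda)=e\otimes d\lambda+\sum_{k\geq1}e\,\Sq^k\otimes\lambda_{k-1}\lambda
\]
(cf.\ \cite{BC}).

The dual of $R_sM$ is spanned by the Dyer--Lashof words $Q^{i_s}\cdots Q^{i_1}e$ with $e\in M_*$. These are subject to the Adem relations and to the rule that $Q^iy=0$ when $i<|y|$. We use the known chain level description of the Lannes--Zarati homomorphism (\cite{CN}; the dual form is in \cite{HT}): the map $\varphi_s^M$ is induced by
\begin{equation}\label{chain}
e\otimes\lambda_{i_1}\cdots\lambda_{i_s}\longmapsto Q^{i_s}\cdots Q^{i_1}e .
\end{equation}

Now take $M=F(1)$, and let $e_k$ be dual to $t^k$ for $k=1,2,4,8$. The only positive Steenrod square which is nonzero on $t^k$ is $\Sq^k$. Hence
\[
de_1=0,\qquad de_2=e_1\otimes\lambda_0,\qquad de_4=e_2\otimes\lambda_1,\qquad de_8=e_4\otimes\lambda_3 .
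\]
Define
\begin{align*}
L_4&=\lambda_4\lambda_0\lambda_0+\lambda_2\lambda_2\lambda_0+\lambda_1\lambda_1\lambda_2,\\
L_2&=\lambda_2\lambda_4\lambda_0+\lambda_2\lambda_2\lambda_2+\lambda_4\lambda_1\lambda_1,\\
L_1&=\lambda_1\lambda_2\lambda_4+\lambda_2\lambda_4\lambda_1+\lambda_5\lambda_1\lambda_1 .
\end{align*}
In the appendix we check that
\[
dL_4=\lambda_3\lambda_0^3,\qquad dL_2=\lambda_1L_4,\qquad dL_1=\lambda_0L_2 .
\]
These identities say exactly that
\[
\zeta=e_8\otimes\lambda_0^3+e_4\otimes L_4+e_2\otimes L_2+e_1\otimes L_1
\]
is a cycle. It defines a class in $\Ext_{\A}^{3,11}(F(1),\F)$, that is, in filtration $3$ and stem $8$.

Under \eqref{chain}, a term of $\zeta$ whose last letter is $\lambda_i$ is sent to $Q^i$ of a class of degree $8-i$. This vanishes unless $i\geq4$. The only term of $\zeta$ with $i\geq4$ is $e_1\otimes\lambda_1\lambda_2\lambda_4$. Therefore
\[
\varphi_3^{F(1)}[\zeta]=Q^4Q^2Q^1e_1 .
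\]
This is the nonzero class of lowest degree in the dual of $R_3F(1)$, corresponding to the eighth power of $e_1$. \qed

\section{Appendix: three identities in the lambda algebra}

We write a monomial as the string of its subscripts, so that $(3000)$ stands for $\lambda_3\lambda_0^3$. The relations needed are
\[
(01)=0,\quad(02)=(11),\quad(04)=(31)+(22),\quad(13)=0,\quad(14)=(23).
\]
The generators $\lambda_0,\lambda_1,\lambda_3$ are cycles, and
\[
d(2)=(10),\qquad d(4)=(30)+(21),\qquad d(5)=(31).
\]

\begin{prop}
We have $dL_4=\lambda_3\lambda_0^3$, $dL_2=\lambda_1L_4$ and $dL_1=\lambda_0L_2$.
\end{prop}

\begin{proof}
For the first identity,
\begin{align*}
d(400)&=(3000)+(2100),\\
d(220)&=(1020)+(2100)=(1110)+(2100),\\
d(112)&=(1110).
\end{align*}
The sum is $(3000)$.

For the second,
\begin{align*}
d(240)&=(1040)+(2300)+(2210)=(1220)+(2300)+(2210),\\
d(222)&=(1022)+(2102)+(2210)=(1112)+(2111)+(2210),\\
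d(411)&=(3011)+(2111)=(2111).
\end{align*}
The sum is $(2300)+(1220)+(1112)$. This equals $\lambda_1L_4$, since $(1400)=(2300)$.

For the third,
\begin{align*}
d(124)&=(1104)+(1230)+(1221)=(1122)+(1230)+(1221),\\
d(241)&=(1041)+(2301)+(2211)=(1221)+(2211),\\
d(511)&=(3111).
\end{align*}
The sum is $(1230)+(1122)+(3111)+(2211)$. This equals $\lambda_0L_2$, since
\[
(0240)=(1140)=(1230),\qquad(0222)=(1122),\qquad(0411)=(3111)+(2211).\qedhere
\]
\end{proof}

\end{document}
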